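\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{reptheorem}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{Stopped by a Painted Wall: a Short Proof that Tile Assembly Needs Mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Becker and Meunier that some temperature 1 tile assembly system has no mismatch-free simulator, at any scale or temperature.

Their proof compares sets of assembly sequences on a double cover of the plane. Ours copies one rectangle of one finite terminal assembly to another place, and never looks at the order in which that assembly was built. The simulated system has eight tile types, and grows a single path that runs into its own seed. A simulator without mismatches can be made to stop in front of an obstacle that is not there.

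With a ninth tile type, the separation also holds for simulators that may use unlimited space around the assembly they represent.
\end{abstract}

\section{Introduction}

A growing crystal can stop because nothing sticks to it any more, or because something is in its way. Winfree's abstract Tile Assembly Model~\cite{Winfree} has both phenomena. Square tiles with glues on their sides join a seed one by one, whenever the glues they match are together at least as strong as a threshold, the \emph{temperature}. A glue that ends up facing a different glue forms a \emph{mismatch}, and this is how one part of an assembly blocks another.

\paragraph{Intrinsic simulations.}
To ask whether such a feature matters, one lets a system imitate another, with $m\times m$ blocks standing for single tiles. In this sense one temperature 2 tileset simulates all systems~\cite{IUSA}, while some temperature 2 system has no simulator at temperature 1~\cite{WML}. The latter result introduced the \emph{window movie lemma}, now a standard tool for such separations (see for instance~\cite{HP}).

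\paragraph{Mismatch-free systems.}
Forbidding mismatches makes temperature 1 systems much easier to analyze~\cite{MSS,Winslow}. Becker and Meunier~\cite{BM} showed that it also causes a loss of simulation power, which no increase in temperature repairs. Their argument, the only one we know of, first strengthens the window movie lemma into a \emph{bisimilarity lemma}. It then runs the simulator on a two-sheeted \emph{cutspace}, where two competing arms can both win their race, and brings that run back to the plane tile by tile.

\subsection{Main results}

We reprove their main theorem~\cite[Theorem 1.1]{BM} directly from the definitions.

\begin{theorem}[Becker and Meunier]\label{thm:main}
There is a planar temperature 1 system $\cT$, with a single-tile seed, such that every simulator of $\cT$, in two or three dimensions, has a production with a mismatch.
\end{theorem}

The tileset, seed, scale and temperature of the simulator are arbitrary, and its tiles may attach with more strength than the temperature requires. The other two results of~\cite{BM}, on local consistency and on a three-dimensional universal tileset, are not treated here.

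The definition of simulation confines the simulator's working space, or \emph{fuzz}, to the blocks adjacent to the represented assembly. The proof in~\cite{BM} uses this restriction, and so does our proof of Theorem~\ref{thm:main}. A separate argument, based on infinite productions, removes it.

\begin{theorem}\label{thm:fuzz}
There is a planar temperature 1 system $\cT^+$ such that no mismatch-free system has terminal productions (finite or infinite) representing exactly those of $\cT^+$, even if fuzz is unrestricted.
\end{theorem}

\subsection{Key ideas}

\paragraph{Blueprints.}
Being terminal and having no mismatch are both local properties. Take any arrangement of tiles, producible or not, that looks locally like a terminal production without mismatches, and let the system place only tiles of this ``blueprint''. Lemma~\ref{lem:blueprint} says that when the system has no such tile left to place, it has no tile to place at all.

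\paragraph{The painted wall.}
Our system grows a path around a long rectangle, until the seed blocks it. In a terminal production of the simulator, we copy the scene of this collision to an earlier point of the path. A simulator following this blueprint cannot build the copy of the seed, since $\cT$ cannot. It therefore halts with the path unfinished.

\section{Definitions and preliminaries}

We use the model of~\cite{BM,WML}, and describe it in the plane. Section~\ref{sec:end} covers three-dimensional simulators.

\subsection{Tile self-assembly}

A \emph{tile type} has a \emph{glue} on each side. Each glue has a fixed nonnegative integer \emph{strength}, and the \emph{null} glue has strength $0$. A \emph{configuration} is any partial map from $\Z^2$ to tile types; it need not be connected. We write $\alpha\sqsubseteq\beta$ if $\beta$ extends $\alpha$. Two adjacent tiles are \emph{bound} if their facing glues are equal and of positive strength. They form a \emph{mismatch} if these glues differ and at least one has positive strength.

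A \emph{system} $(T,\sigma,\tau)$ consists of a finite set $T$ of tile types, a temperature $\tau\geq1$, and a finite seed $\sigma$ that cannot be split without breaking bonds of total strength at least $\tau$. A tile \emph{can attach} to a configuration at an empty position if the bonds it would form there have total strength at least $\tau$. The \emph{productions} are the configurations obtained from $\sigma$ by successive attachments, so each of them is connected by bonds. A production is \emph{terminal} if no tile can attach to it. A system is \emph{mismatch-free} if none of its productions has a mismatch.

As usual, limits of infinite sequences of attachments count as productions. The proof of Theorem~\ref{thm:main} is valid with or without this convention.

\subsection{Intrinsic simulations}

Let $\cU$ and $\cT$ have tilesets $U$ and $T$, and fix a scale $m\geq 1$. For a configuration $\alpha$ over $U$ and $z\in\Z^2$, the \emph{block} $\alpha[z]$ is the $m\times m$ pattern of tiles and empty positions that $\alpha$ has on $mz+\{0,\dots,m-1\}^2$. A \emph{representation function} is a partial map $R$ from such patterns to $T$ whose value, once defined, is unchanged by adding tiles. Setting $R^*(\alpha)(z)=R(\alpha[z])$, we thus have
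\begin{equation}\label{eq:mono}
\alpha\sqsubseteq\beta\quad\Longrightarrow\quad R^*(\alpha)\sqsubseteq R^*(\beta).
\end{equation}
For $\cU$ to \emph{simulate} $\cT$ under $R$, the following must hold~\cite[Definition 2.1]{BM}:
\begin{itemize}
\item[(S1)] $R^*$ maps the productions of $\cU$ onto those of $\cT$.
\item[(S2)] $R^*$ maps the terminal productions of $\cU$ onto those of $\cT$.
\item[(S3)] If $\alpha$ is a production of $\cU$ and $\alpha[z]$ is not empty, then $R^*(\alpha)$ has a tile at $z$ or at a neighbor of $z$.
\end{itemize}
The full definition adds conditions on the dynamics. We rule out simulators without using them.

Below, $[a,b]$ is an interval of integers, and distances are in the maximum norm.

\section{Terminal productions and the Blueprint Lemma}

\subsection{The Blueprint Lemma}

Fix a system $\cU$, and a configuration $\eta$ over its tileset.

\begin{definition}
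A position $p$ is \emph{safe} in $\eta$ if the pattern of tiles and empty positions that $\eta$ has on $p$ and its neighbors occurs, up to translation, in a terminal production of $\cU$ without mismatches.
\end{definition}

\begin{lemma}[Blueprint Lemma]\label{lem:blueprint}
Let $\alpha\sqsubseteq\eta$, and let $p$ be safe in $\eta$. If some tile can attach to $\alpha$ at $p$, then $\eta(p)$ is defined and can attach to $\alpha$ at $p$.
\end{lemma}

\begin{proof}
Let the pattern around $p$ occur around $q$ in a terminal production $\gamma$ without mismatches. Suppose that $t$ can attach to $\alpha$ at $p$. The tiles to which $t$ would bind belong to $\eta$, so they also stand around $q$ in $\gamma$. Hence $q$ is not empty, for otherwise $t$ could attach to $\gamma$. Since $\gamma$ has no mismatch, the tile $\gamma(q)=\eta(p)$ matches every positive glue that these neighbors present. At $p$, it therefore forms all the bonds that $t$ would form.
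\end{proof}

\subsection{Differences with known results}

That a tile in a mismatch-free production must fit whatever reaches it is the observation behind~\cite[Lemma 4.3]{BM}, and it is also used by Winslow~\cite{Winslow}. In~\cite{BM} it lets one arm grow through another, and most of the work goes into showing that both arms keep growing. We combine it with terminality to make growth \emph{stop}, which needs no control of assembly sequences.

Cutting a thin assembly between two equal slices is a classical step~\cite{Aggarwal,WML}. In the window movie lemma the slices must also receive their glues in the same order, so that the result is producible. A blueprint need not be producible, so equal contents suffice, as in the iteration lemma for picture languages~\cite{GR}. That local checks cannot detect a disconnected part is a familiar theme in finite model theory~\cite{FSV}.

\section{A path blocked by its seed cannot be simulated without mismatches}\label{sec:main}

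Section~\ref{sec:paint} builds a blueprint. Section~\ref{sec:short} shows that productions following it leave the path unfinished, and Section~\ref{sec:safe} that it is safe near this path. Section~\ref{sec:end} concludes.

\begin{reptheorem}{thm:main}
There is a planar temperature 1 system $\cT$, with a single-tile seed, such that every simulator of $\cT$, in two or three dimensions, has a production with a mismatch.
\end{reptheorem}

\begin{proof}
Take four glues $S,E,N,W$ of strength $1$, named after the four directions. The seed of $\cT$ is at $(0,0)$ and has glue $S$ on its south side. The other tile types are
\[ SS,\quad SE,\quad EE,\quad EN,\quad NN,\quad NW,\quad WW, \]
where $XY$ has glue $X$ on the side opposite to direction $X$, and glue $Y$ on side $Y$. All remaining sides are null. Thus $\cT$ grows a path with up to four \emph{legs}, heading south, east, north and west.

For $n\geq2$, let $\lambda_n$ be the production that follows the route
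\[ (0,0)\to(0,-7)\to(n,-7)\to(n,0)\to(1,0), \]
shown on Figure~\ref{fig:wall}. Its tiles at $(1,0),\dots,(n-1,0)$ have type $WW$. Each of its positive glues binds two consecutive tiles, except the last one, which forms a mismatch with the seed. So $\lambda_n$ is terminal, and its proper prefixes are not.

Let $\cU=(U,\sigma,\tau)$ simulate $\cT$ at scale $m$ under $R$, and set
\[ K=(|U|+1)^{14m^2},\qquad n=6K+4. \]
By (S2), $\cU$ has a terminal production $\gamma$ with $R^*(\gamma)=\lambda_n$, and $\gamma$ is finite by (S3). We assume that $\gamma$ has no mismatch, and derive a contradiction.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.19,>=latex,font=\scriptsize]
  \fill[blue!15] (6.5,-3.5) rectangle (8.5,3.5);
  \fill[blue!15] (18.5,-3.5) rectangle (20.5,3.5);
  \draw[dashed] (-2.5,-3.5) rectangle (6.5,3.5);
  \draw[very thick,->] (0,0)--(0,-7)--(24,-7)--(24,0)--(0.6,0);
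  \fill (-0.5,-0.5) rectangle (0.5,0.5);
  \node at (7.5,4.8) {$C_i$};
  \node at (19.5,4.8) {$C_j$};
  \node at (12,-9.5) {$R^*(\gamma)=\lambda_n$};
  \begin{scope}[shift={(31,0)}]
    \fill[blue!15] (18.5,-3.5) rectangle (20.5,3.5);
    \draw[dashed] (9.5,-3.5) rectangle (18.5,3.5);
    \draw[very thick,gray!60] (0.6,0)--(9.5,0);
    \draw[very thick,gray!60] (12,0)--(12,-3.5);
    \fill[gray!60] (11.5,-0.5) rectangle (12.5,0.5);
    \draw[very thick,->] (0,0)--(0,-7)--(24,-7)--(24,0)--(12.6,0);
    \fill (-0.5,-0.5) rectangle (0.5,0.5);
    \node at (14,4.8) {$Q$};
    \node at (19.5,4.8) {$C_j$};
    \node at (12.4,1.9) {$(d,0)$};
    \node at (25.4,-3.5) {$\pi$};
    \node at (12,-9.5) {$R^*(\eta)$};
  \end{scope}
\end{tikzpicture}
\caption{The two shaded slices of $\gamma$ have the same contents. Copying the dashed rectangle on the left onto $Q$ gives the blueprint $\eta$. The gray parts are not bound to the path $\pi$.}
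\label{fig:wall}
\end{figure}

\subsection{Painting the wall}\label{sec:paint}

Consider the $K+1$ slices $C_k=[k+1,k+2]\times[-3,3]$, for $k=0,6,\dots,6K$. Each consists of $14$ blocks, and so has at most $K$ possible contents. Hence $\gamma$ has the same contents on two of them, $C_i$ and $C_j$, with $i<j$. Let $d=j-i$, so that $6\leq d\leq j\leq n-4$.

Let $\gamma'$ be $\gamma$ moved $d$ blocks to the east, that is, $\gamma'[x,y]=\gamma[x-d,y]$. Define
\[
Q=[d-2,j]\times[-3,3],\qquad
\eta[z]=\begin{cases}\gamma'[z]&\text{if }z\in Q,\\ \gamma[z]&\text{otherwise.}\end{cases}
\]
Since $\gamma$ and $\gamma'$ agree on $C_j$, the blueprint $\eta$ agrees with $\gamma'$ on all of $Q\cup C_j$. Also, $Q\subseteq[4,n-4]\times[-3,3]$ is at distance at least $4$ from the first three legs of $\lambda_n$.

Let $\pi$ be the proper prefix of $\lambda_n$ that ends at $(d+1,0)$.

\subsection{Productions inside the blueprint stop at the wall}\label{sec:short}

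\emph{If $\alpha\sqsubseteq\eta$ is a production of $\cU$, then $R^*(\alpha)$ is a prefix of $\pi$.}

\smallskip
The positions of $\pi$ in $Q$ are the $(x,0)$ with $d<x\leq j$, and there $\eta[x,0]=\gamma[x-d,0]$ still represents $WW$. So $\pi\sqsubseteq R^*(\eta)$. The only unbound positive glue of $\pi$ faces $(d,0)$. There $\eta[d,0]=\gamma[0,0]$ represents the seed tile, whose east side is null. Thus no bond of $R^*(\eta)$ leaves $\pi$.

Now $R^*(\alpha)\sqsubseteq R^*(\eta)$ by~\eqref{eq:mono}. By (S1), $R^*(\alpha)$ contains the origin and is connected by bonds. It is therefore a prefix of $\pi$.

\subsection{The blueprint is safe near the path}\label{sec:safe}

\emph{If $z$ is within distance $2$ of $\pi$, then every position of block $z$ is safe in $\eta$.}

\smallskip
Let $B$ be the $3\times3$ square of blocks centered at $z$. It suffices to show that on $B$, the blueprint agrees with $\gamma$ or with its translate $\gamma'$. If $B$ misses $Q$, it agrees with $\gamma$.

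If $B$ meets $Q$, then $z$ is at distance at least $3$ from the first three legs. So $z$ is within distance $2$ of some $(x,0)$ with $x\geq d+1$, which gives $B\subseteq[d-2,\infty)\times[-3,3]$. As $B$ meets $Q$, it has no column beyond $j+2$. Hence $B\subseteq Q\cup C_j$, where $\eta$ agrees with $\gamma'$.

\subsection{Following the blueprint to the end}\label{sec:end}

By (S1) and~\eqref{eq:mono}, $\sigma$ represents just the seed of $\cT$. By (S3), it has no tile in the blocks of $Q$. Since $\sigma\sqsubseteq\gamma$, we get $\sigma\sqsubseteq\eta$. As $\eta$ is finite, we can choose a \emph{maximal} production $\alpha\sqsubseteq\eta$.

By Section~\ref{sec:short}, $R^*(\alpha)$ is a prefix of $\pi$, so it is not terminal. By (S2), neither is $\alpha$: some tile can attach to it at a position $p$. This position is adjacent to a tile of $\alpha$, so by (S3) its block is within distance $2$ of $\pi$. By Section~\ref{sec:safe}, $p$ is safe. Lemma~\ref{lem:blueprint} now lets us attach $\eta(p)$ to $\alpha$, which contradicts maximality.

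If $\cU$ is three-dimensional, it represents $\cT$ in the layer of cubic blocks at height $0$, and (S3) confines it to the layers $-1$, $0$ and $1$. Read ``block $(x,y)$'' as the whole vertical stack of cubic blocks over $(x,y)$, and take $K=(|U|+1)^{42m^3}$. The lemma and the proof above then apply word for word.
\end{proof}

\section{Unlimited fuzz does not replace mismatches}

Here the blueprint comes from the usual compactness argument for Wang tilings~\cite{Wang}, and it is safe everywhere. The proof is the same for two- and three-dimensional simulators.

\begin{reptheorem}{thm:fuzz}
There is a planar temperature 1 system $\cT^+$ such that no mismatch-free system has terminal productions (finite or infinite) representing exactly those of $\cT^+$, even if fuzz is unrestricted.
\end{reptheorem}

\begin{proof}
To get $\cT^+$ from $\cT$, put a new glue of strength $1$ on the east side of the seed. Add a \emph{plug} tile, with this glue on its west side and null glues elsewhere. The plug and the path now compete for $(1,0)$. Each $\lambda_n$ is still a terminal production, and every terminal production has a tile at $(1,0)$.

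Suppose that a mismatch-free system $\cU$ satisfies (S2) for $\cT^+$, and choose terminal productions $\gamma_n$ with $R^*(\gamma_n)=\lambda_n$. A position has finitely many possible contents. By a diagonal argument, there is thus a subsequence of $(\gamma_n)$ along which the content of every position is eventually constant. Let $\eta$ be its limit. On any finite set, $\eta$ agrees with $\gamma_n$ for arbitrarily large $n$. So $\eta$ contains the seed of $\cU$, every position is safe in $\eta$, and $R^*(\eta)$ is the limit of the $\lambda_n$.

This limit consists of a path that goes south from the seed and then east forever, together with a ray of $WW$ tiles at $(1,0),(2,0),\dots$. No bond joins the ray to the path. Hence a production of $\cT^+$ contained in $R^*(\eta)$ leaves $(1,0)$ empty, and is not terminal.

Now enumerate the positions. Starting from the seed of $\cU$, repeatedly attach $\eta(p)$ at the first position $p$ where this is possible, and let $\alpha\sqsubseteq\eta$ be the resulting finite or infinite production. No tile $\eta(p)$ can attach to $\alpha$ at $p$: it would have been attachable from some step on, and only finitely many positions come before $p$. By Lemma~\ref{lem:blueprint}, $\alpha$ is terminal. By (S2) and~\eqref{eq:mono}, $R^*(\alpha)$ is then a terminal production of $\cT^+$ contained in $R^*(\eta)$, a contradiction.
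\end{proof}

\end{document}
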